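\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Mix}{\mathcal{M}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxb}{\bar{\mathbf{x}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\dfe}{\partial_{\mathrm{ext}}}
\newcommand{\dfi}{\partial_{\mathrm{int}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ins}{Ins}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Invariants of Legendrian Links in Seifert Fibered Spaces}
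\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed contact $3$-manifold whose Reeb flow is periodic. This paper assigns to every Legendrian link in $M$ a combinatorial filtered differential graded algebra (DGA) whose stable tame isomorphism type is a Legendrian isotopy invariant. The algebra includes Reeb chords of all lengths, is defined over the integers, and has the isolated closed Reeb orbits as coefficients. It specializes to Sabloff's invariant for knots in circle bundles and to the low-energy invariant of Licata and Sabloff for knots in Seifert fibered spaces. Invariance is proved by comparing two nearby links directly, without Reidemeister moves. As applications, the algebra separates knots whose low-energy algebras are isomorphic, and it is shown to recover the homology of Chekanov's DGA for links in a Darboux chart.
\end{abstract}

\maketitle
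\tableofcontents

\section{Introduction}

\subsection{Legendrian Knots and Links}

A link in a contact $3$-manifold is \textbf{Legendrian} if it is tangent to the contact planes. Two Legendrian knots can be smoothly isotopic, and have the same Thurston--Bennequin and rotation numbers, without being Legendrian isotopic. Chekanov \cite{Che} detected this in $\R^3$ with a DGA that is generated by Reeb chords and whose differential counts immersed polygons. His algebra is a combinatorial form of the relative contact homology of Eliashberg, Givental, and Hofer \cite{EGH}, and it was lifted to the integers in \cite{ENS}.

Sabloff \cite{Sab} carried the construction over to knots in a circle bundle whose fibers are the Reeb orbits. His DGA is defined over $\Z_2$ and is filtered by the number of times that the chords wind around the fiber. Its lowest level, generated by the chords shorter than a fiber, is the \textbf{low-energy algebra}. Licata \cite{Lic} extended the low-energy algebra to lens spaces. Licata and Sabloff \cite{LS} then extended it to all Seifert fibered spaces with invariant transverse contact structures, again for knots and in characteristic two. Neither paper treats the higher levels.

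Other combinatorial theories exist for connected sums of $S^1\times S^2$ \cite{EkN} and for thickened convex surfaces \cite{ER}. Holomorphic curves have been used to study Legendrians in circle bundles over monotone symplectic manifolds of any dimension \cite{BCSW,KPS}; exceptional fibers do not occur there.

\subsection{Periodic Reeb Flows}

The goal of this paper is to construct the whole algebra for every periodic Reeb flow. Let $\kk$ be the polynomial ring over $\Z$ with one variable for each isolated closed Reeb orbit. For a circle bundle, $\kk=\Z$.

\begin{thm}\label{thm:main}
Let $(M,\alpha)$ be a closed contact $3$-manifold with periodic Reeb flow, and let $L\subset M$ be an oriented Legendrian link. There is a combinatorially defined filtered DGA $\A(L)$ over $\kk$, involving Reeb chords of all lengths, whose filtered stable tame isomorphism type is invariant under Legendrian isotopy of $L$.
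\end{thm}

Theorems \ref{thm:dga} and \ref{thm:invariance} make this precise. The algebras of \cite{Sab} and \cite{LS} are specializations of $\A(L)$; see the end of Section \ref{sec:diffl}. The higher levels carry information that the lowest one misses:

\begin{prop}\label{prop:strict}
If the Euler number of $M$ is at most $-16$, then $M$ contains two Legendrian knots that are smoothly isotopic, have the same classical invariants, and have isomorphic low-energy algebras, but that are distinguished by the next level of $\A$.
\end{prop}

The higher levels are also exactly what is needed to recover Chekanov's theory. Write $\A_{CE}(\Lambda)$ for the Chekanov--Eliashberg DGA of a link $\Lambda\subset\R^3$, taken with composable words, noncommuting base point variables, and the signs of Section \ref{sec:diffl}.

\begin{thm}\label{thm:local}
If $L$ is a sufficiently small copy of $\Lambda$ in a Darboux chart of $M$, then $\kk\otimes\A_{CE}(\Lambda)$ is a sub-DGA of $\A(L)$, and the inclusion is a quasi-isomorphism.
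\end{thm}

Every link in the standard $S^3$ is isotopic to such a small link. Thus Theorem \ref{thm:local} identifies the homology of $\A$ for the Hopf flow and for each of its weighted versions. An analogous statement for the holomorphic theory in the sphere appears in \cite{DET}.

The main obstacle to Theorem \ref{thm:main} is invariance. When a strand crosses an exceptional fiber of order $m$, there are $m$ strands through one point of a uniformizing chart, and chords of all lengths interact. The proof below analyzes no such move. It builds a mapping cylinder from the DGA of the union of two nearby links, and shows that the cylinder is a stabilization of the DGA of either one. The only polygons that have to be identified are thin lunes between the two copies.

Several ingredients come from earlier work. The power series and the form of the internal differential are from \cite{Sab}, and the polygons that branch over cone points are from \cite{LS}. The cutting argument for $\partial^2=0$ is Chekanov's, the signs are modeled on \cite{ENS}, and the correction terms at crossings resemble those in Ng's rational theory \cite{Ng}. Orbits serve as coefficients in \cite{EGH}, and the weights used for them here are analogous to orbifold insertions in Floer theory \cite{ACHL}. The relation of such algebras to immersed Floer theory \cite{AJ} is developed in \cite{KPS}. Invariance proofs using an auxiliary Legendrian go back to \cite{EESu}, mapping cylinder DGAs appear in \cite{PR}, and the shortest chord of a two-copy acts as a unit in \cite{NRSSZ}. Theorem \ref{thm:local} uses the displacement argument of \cite{EESa,Leg}.

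Two things are not proved here. First, $\A(L)$ is not identified with a count of holomorphic curves. Second, transverse contact structures that are not invariant along the fibers are not covered, and for these the same count can diverge. For example, take $dz-\sin z\,dx+\cos z\,dy$ on $T^3$. Closed straight lines in the $xy$-torus in the directions $z=0,\pi/2,5\pi/4$ lift to Legendrian knots at those constant heights. They bound infinitely many triangles with the same corners and the same winding around the fiber.

Section \ref{sec:geom} describes the geometry, and Section \ref{sec:defn} defines the invariant. Section \ref{sec:apps} proves Proposition \ref{prop:strict}. The proofs of $\partial^2=0$, of invariance, and of Theorem \ref{thm:local} occupy Sections \ref{sec:d2}, \ref{sec:inv}, and \ref{sec:local}.

\section{Geometry of Contact Seifert Fibered Spaces}\label{sec:geom}

\subsection{Basic Notions}

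Assume that $M$ is connected, and scale $\alpha$ so that the Reeb flow $\varphi^s$ has minimal period $1$. The orbits are the fibers of a Seifert fibration $\pi:M\to F$ over a closed oriented $2$-orbifold. The base has an area form $\omega$ with $\pi^*\omega=d\alpha$, and its total area is $-e(M)$. Conversely, every $S^1$-invariant contact structure transverse to a Seifert fibration is defined by such a form \cite[Section 2.1]{LS}.

Let $o\in F$ be a cone point of order $m$. If a loop in $M$ projects to the boundary of a small disk $\Delta$ around $o$, then the integral of $\alpha$ over the loop is congruent to $\area(\Delta)+\kappa_o$ modulo $\Z$. The local model of an exceptional fiber shows that $\kappa_o$ generates $\frac1m\Z/\Z$.

The isolated closed orbits are the covers $\gamma_{o,\lambda}$ of the exceptional fibers whose lengths $\lambda\in\frac1m\Z_{>0}$ are not integers. Each determines a unique $r\in\{1,\dots,m-1\}$ with $r\kappa_o\equiv\lambda$.

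\subsection{Diagrams of Legendrian Links}

The projection of a Legendrian link $L$ is an immersion in the orbifold sense. Call $L$ \textbf{generic} if $\Gamma=\pi(L)$ misses the cone points and has only transverse double points. Generic links are open and dense.

A \textbf{crossing} is an ordered pair $x=(p,q)$ of distinct points of $L$ with $\pi(p)=\pi(q)$. Each double point carries two crossings, $x$ and $\bar x=(q,p)$. Define $\ell(x)\in(0,1)$ by $\varphi^{\ell(x)}(q)=p$, so that $\ell(\bar x)=1-\ell(x)$.

Give a quadrant the label $x$ if its counterclockwise boundary arrives along the strand through $p$ and leaves along the strand through $q$. Opposite quadrants have the same label, and adjacent quadrants have labels $x$ and $\bar x$. Call $x$ \textbf{even}, and set $\sigma(x)=1$, if the oriented tangents at $p$ and $q$ project to a positive basis. Otherwise $x$ is \textbf{odd} and $\sigma(x)=-1$. Note that $\sigma(\bar x)=-\sigma(x)$.

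\begin{defn}
A \textbf{polygon} is a map $u$ from a closed oriented disk to $F$, considered up to reparametrization, that sends the boundary to $\Gamma$ and satisfies the following conditions.
\begin{enumerate}
\item Near each preimage of a cone point of order $m$, it is topologically $\zeta\mapsto\zeta^r$ with $1\le r\le m$.
\item Near each of finitely many boundary points, its \textbf{corners}, it covers one quadrant at a double point.
\item Elsewhere it is an orientation-preserving immersion.
\end{enumerate}
It is \textbf{unbranched} if always $r=m$, that is, if it is an orbifold immersion.
\end{defn}

A polygon covers all regular points in a region of $F\setminus\Gamma$ the same number of times. Each of its sides lifts to $L$. Give a side the \textbf{direction} $0\in\Z_2$ if it follows the orientation of $L$, and $1$ otherwise. The direction changes exactly at the odd corners.

\begin{lem}\label{lem:area}
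There are finitely many polygons of area below any given bound. If $u$ has corners $x_i$, and has local degrees $r_j$ over cone points $o_j$, then
\[
\area(u)+\sum_i\ell(x_i)+\sum_j r_j\kappa_{o_j}\equiv 0\pmod{\Z}.
\]
\end{lem}

\begin{proof}
Triangulate $F$ with $\Gamma$ in the $1$-skeleton and the cone points among the vertices. A polygon of bounded area is glued from boundedly many triangles, which proves the first claim.

For the second, lift the sides of $u$ to $L$, and join them by running backwards along the chord at each corner. The integral of $\alpha$ over this loop is $-\sum\ell(x_i)$. Remove small disks around the preimages of the cone points, lift the rest of $u$ to $M$, and apply Stokes' theorem.
\end{proof}

\section{A Combinatorial Definition of the Invariant}\label{sec:defn}

Let $L=L_1\cup\dots\cup L_N$ be generic. Choose finitely many base points on $L$ away from the double points, with one \textbf{principal} base point on each component. The principal ones suffice; the others are allowed for comparison with \cite{Sab}.

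\subsection{The Underlying Algebra}

\subsubsection{Generators}

Let $\kk=\Z[\gamma_{o,\lambda}]$ and $R=\prod_i\kk[t_i^{\pm1}]$, and let $e_i$ be the unit of the $i$th factor. The algebra $\A=\A(L)$ is freely generated over $R$ by the following letters:
\begin{itemize}
\item $x^k\in e_i\A e_j$ for $k\ge0$, for each crossing $x=(p,q)$ with $p\in L_i$ and $q\in L_j$;
\item $c_*^k,d_*^k\in e_i\A e_i$ for $k\ge1$, for each base point $*\in L_i$.
\end{itemize}
The ring $\kk$ is central, but the $t_i$ are not. The letter $x^k$ represents the chord from $q$ to $p$ with $k$ extra turns around the fiber. The letters $c^k_*$ and $d^k_*$ represent the circle of chords that return to their starting point after $k$ turns.

Define \textbf{lengths} by $\ell(x^k)=\ell(x)+k$, $\ell(c_*^k)=\ell(d_*^k)=k$, $\ell(\gamma_{o,\lambda})=\lambda$, and $\ell(t_i)=0$. The \textbf{level} of a letter is the integer part of its length. The filtration $\Fil^k\A$ is spanned by the words whose levels add up to at most $k$, and $\Fil^0\A$ is the low-energy algebra. Write $\A_k$ for the $R$-subalgebra generated by the generators of level at most $k$, and $\A^{<\lambda}$ for the one generated by those of length less than $\lambda$.

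Collect the letters into series in a central variable $T$ with real exponents:
\begin{align*}
\bx&=\sum_{k\ge0}x^kT^{\ell(x)+k}, & \bd_*&=\sum_{k\ge1}d_*^kT^k,\\
\bt_*&=t_*+\sum_{k\ge1}c_*^kT^k, & \bg_{o,r}&=\sum_{\lambda\equiv r\kappa_o}\gamma_{o,\lambda}T^\lambda\quad(r<m).
\end{align*}
Here $t_*=t_i$ if $*\in L_i$ is principal, and $t_*=e_i$ otherwise. Set $\bg_{o,m}=1$. Each $\bt_*$ is invertible in its component.

\subsubsection{Grading}

The algebra has a parity, which governs signs, and a real degree. The letter $x^k$ has the parity of $x$, the $d^k_*$ are odd, and all other letters are even. Write $\sigma(w)=\pm1$ for the parity of a word $w$.

Let $\mu=\chi(F)/\area(F)$, where $\chi$ is the orbifold Euler characteristic. Fix a metric on $F$ and a metric connection with curvature $2\pi\mu\,\omega$, and measure angles in units of $\pi$. Let $\Theta_i$ be the total turning of $\pi(L_i)$ relative to the connection. Let $\theta$ be a function on the complement of the principal base points in $L$ whose increments measure this turning. It is unique up to a constant on each component. Finally, let $\angle(x)\in(0,1)$ be the exterior angle of a quadrant labeled $x$. Define
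\begin{gather*}
|x^k|=\theta(q)-\theta(p)-\angle(x)+2\mu\,\ell(x^k),\qquad |t_i|=-\Theta_i,\qquad |T|=-2\mu,\\
|c^k_*|=|t_*|+2\mu k,\qquad |d_*^k|=2\mu k-1,\qquad |\gamma_{o,\lambda}|=2\mu\lambda-2+2r/m.
\end{gather*}
All of the series are homogeneous, and $|\bx|+|\bxb|=|\bd_*|=-1$. For a knot, the degrees do not depend on the choice of $\theta$.

\subsection{The Differential}\label{sec:diffl}

\subsubsection{The External Part}

A \textbf{root} of a polygon $u$ is a chosen boundary point that does not lie over a base point. It may or may not be a corner. Say that a corner has directions $(a,b)$ if its incoming side has direction $a$ and its outgoing side has direction $b$.

To form the \textbf{word} of a rooted polygon, go once counterclockwise around the boundary, starting at the root, and record:
\begin{itemize}
\item $(-1)^{ab}\by$ at each corner, other than the root, with label $y$ and directions $(a,b)$;
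\item $\bt_*$ or $\bt_*^{-1}$ at each passage through $*$ in direction $0$ or $1$, respectively.
\end{itemize}
Multiply by $T^{\area(u)}$, and by $\bg_{o,r}$ for each preimage of a cone point. If the root is a corner with directions $(a,b)$, multiply also by $(-1)^{ab+a}$.

Let $P_x$ be the sum of the words of all polygons rooted at a corner labeled $\bar x$. For $z\in L$ away from the base points and double points, let $W(z)$ be the sum of the words of all polygons rooted over $z$. Rooted polygons are counted up to root-preserving reparametrization. By Lemma \ref{lem:area}, both sums are well-defined series.

\subsubsection{The Internal Part}

For such a point $z$, let $*$ be the last base point before $z$, and set
\[
D(z)=\bd_*+\sum\sigma(x)\,\bx\bxb,
\]
where the sum runs over the crossings $x=(p,q)$ with $p$ between $*$ and $z$.

Write $p^-$ and $p^+$ for points just before and just after a point $p\in L$. At a crossing $x=(p,q)$, let $q'$ and $q''$ be points near $q$ that project to the left and to the right of the oriented strand through $p$. Listed as (incoming, outgoing), the quadrants labeled $x$ are bounded by $(p^-,q')$ and $(p^+,q'')$. Those labeled $\bar x$ are bounded by $(q',p^+)$ and $(q'',p^-)$. The definition of $D$ gives
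\begin{equation}\label{eq:jump}
D(p^+)-D(p^-)=\sigma(x)\,\bx\bxb,\qquad D(q'')-D(q')=\bxb\bx.
\end{equation}

\subsubsection{The Full Differential}

\begin{defn}
Let $\partial$ vanish on $R$ and on $T$, satisfy the Leibniz rule $\partial(vw)=(\partial v)w+\sigma(v)v\,\partial w$, and act on the generators by
\begin{equation}\label{eq:d}
\begin{aligned}
\partial\bx&=-D(p^-)\,\bx+\sigma(x)\,\bx\,D(q')+P_x,\\
\partial\bt_*&=-D(*^-)\,\bt_*+\bt_*\bd_*,\\
\partial\bd_*&=-\bd_*^2-W(*^+).
\end{aligned}
\end{equation}
The terms coming from $P_x$ and $W$ are \textbf{external}, and the others are \textbf{internal}.
\end{defn}

\begin{thm}\label{thm:dga}
The map $\partial$ is well-defined, is odd, has degree $-1$, preserves the filtration, and satisfies $\partial^2=0$. An internal word of $\partial g$ has total length $\ell(g)$. An external word coming from $u$ has total length $\ell(g)-\area(u)$.
\end{thm}

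\begin{proof}[Proof, except for $\partial^2=0$]
By Lemma \ref{lem:area}, the exponents in $P_x$ are positive and congruent to $\ell(x)$, and those in $W$ are positive integers. The exponents in $D$ are also positive integers. Thus the coefficients of the two sides of \eqref{eq:d} can be equated. Doing so gives the statement about lengths, and hence the one about the filtration.

A polygon has an even number of odd corners, so $\partial$ is odd. The Gauss--Bonnet theorem for a polygon $u$ reads
\[
(\text{turning of the sides})+\sum_i\angle(x_i)+2\mu\area(u)+\sum_j2(1-r_j/m_j)=2.
\]
This says that the word of $u$, read from a root that is not a corner, has degree $-2$. Together with $|\bx|+|\bxb|=|\bd_*|=-1$, it shows that $\partial$ has degree $-1$.
\end{proof}

\begin{rem}
The real exponents are a notational device. The coefficients in \eqref{eq:d} depend only on the diagram and on the integers in Lemma \ref{lem:area}, which are the defects of \cite{Sab,LS} up to normalization.

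To recover \cite{Sab}, take a knot in a circle bundle and put a base point on every second edge of $\Gamma$. Set $t=1$ and reduce modulo $2$. In place of the $\bd_*$, use the values of $D$ on the remaining edges. This is a triangular change of variables, and \eqref{eq:D} below gives the differentials of the new generators. After each $\bx$ is divided by $T^{\ell(x)}$, the formulae become those of \cite[Section 3.2]{Sab}, with $\bt=1+\mathbf{c}$.

To recover the algebra of \cite{LS} at $t=1$, take $\Fil^0\A$, set $t=1$ and all $\gamma_{o,\lambda}=0$, and reduce modulo $2$.
\end{rem}

\subsection{A Simple Example}

Suppose that $F$ has positive genus and has a cone point $o$ of order $m$ with $\kappa_o=-1/m$. Let $\Delta$ be a disk of area $1/m$ whose only cone point is $o$. Then $\partial\Delta$ lifts to a Legendrian knot with no crossings.

By lifting to the universal cover of the underlying surface, one sees that the polygons are the cyclic covers of $\Delta$ branched at $o$, of degrees $1,\dots,m$. Hence
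\[
\partial\bt=\bt\bd-\bd\bt,\qquad \partial\bd=-\bd^2-\sum_{r=1}^m\bg_{o,r}\,\bt^rT^{r/m}.
\]
In particular,
\[
-\partial d^1=t^m+\gamma_{o,1/m}\,t^{m-1}+\dots+\gamma_{o,(m-1)/m}\,t.
\]
The low-energy algebra has no chords at all. If the orbits are set to zero, the full algebra becomes acyclic. But $\A$ itself is not acyclic: the homomorphism to $\Z$ that sends $t$ to $1$, $\gamma_{o,1/m}$ to $-1$, and all other letters to $0$ vanishes on the image of $\partial$.

\subsection{Algebraic Notions}

Match the generators of two algebras by a bijection that preserves levels. An \textbf{elementary isomorphism} fixes $R$ and all generators but one. It sends the remaining generator $g$, of level $k$, to $\pm t_i^ag\,t_j^b+v$, where $v\in\Fil^k$ does not involve $g$. It must preserve parity and degree.

An isomorphism is \textbf{tame} if its restriction to each $\A_k$ is a finite composition of elementary isomorphisms. A \textbf{stabilization} adjoins pairs of generators $g,g'$ of equal level, with $\partial g=g'$ and $\partial g'=0$, and with a bounded number of pairs per level.

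Two DGAs are \textbf{stable tame isomorphic} if they have stabilizations related by a tame isomorphism that commutes with the differentials. For links, the functions $\theta$ may first be changed by constants. This is an equivalence relation. It preserves homology, since the words of a stabilization that contain a new generator form a subcomplex, which is contracted by acting on the first such generator.

\begin{thm}\label{thm:invariance}
The stable tame isomorphism type of $\A(L)$ is independent of the base points and is invariant under Legendrian isotopy. If no link in the isotopy has a Reeb chord of length $\lambda$, then the same is true of $\A^{<\lambda}(L)$.
\end{thm}

Since the isomorphisms are filtered, $\Fil^0\A$ and every $\A_k$ are invariants as well.

\section{Applications}\label{sec:apps}

This section proves Proposition \ref{prop:strict}. Say that $\A_1$ has an \textbf{even representation} if it has a unital homomorphism to a nonzero ring that vanishes on the odd elements and on the image of $\partial$. This property is unchanged by tame isomorphism and by stabilization.

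\subsection{The Knots $K_1$ and $K_2$}

A plane tree determines an immersed circle. Draw a disk for each vertex, let the disks of adjacent vertices touch at a point, and make the boundary cross itself there. Every edge of this curve borders the outer region. At each double point the two bounded quadrants carry the same even label.

Consider the two such curves with nine bounded regions whose corners, in counterclockwise order, are as follows.
\[
\begin{array}{l|c}
\text{regions} & n\\ \hline
a_1a_2a_3 & 2\\
a_5a_4a_1\ \text{(for $K_1$)}\quad\text{or}\quad a_5a_1a_4\ \text{(for $K_2$)} & 1\\
a_5,\qquad a_7a_6a_2,\qquad a_7 & 1\\
a_4a_8,\qquad a_8,\qquad a_6,\qquad a_3 & 3
\end{array}
\]
Give a region with $j$ corners the area $n-j/4$. These areas add up to $14$. Since $\area(F)\ge16$, both curves fit into a disk $U\subset F$ without cone points, and the outer region has area at least $2$. Orient the curves counterclockwise around the region $a_1a_2a_3$, and put the base point on the region $a_3$.

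Lift each curve to a Legendrian path starting at the base point. Apply Stokes' theorem to the regions in turn, starting from the leaves and ending with the region $a_3$. This shows that $\ell(a_i)=1/4$ for every $i$ and that the path closes up. Call the resulting knots $K_1$ and $K_2$. They are modeled on the examples in \cite[Section 4]{Sab}.

The monogon $a_5$ has $n=1$, so its boundary, closed up by the chord $\bar a_5^0$, bounds a section over the monogon. It is therefore an ordinary curl, of the same sign in both knots, and a smooth isotopy removes it. The two knots then have the same projection and the same winding numbers around the fiber over all bounded regions.

As in Turaev's shadow theory \cite{Tur}, it follows that they are isotopic. Indeed, after they are matched over the double points, their relative windings along the edges form a cocycle on $U$. This is a coboundary, and rotating the fibers over the double points removes it.

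The contact framing is the framing by the fibers, so $K_1$ and $K_2$ are isotopic as framed knots in $\pi^{-1}(U)$. The two plane curves also have the same rotation number. Thus the classical invariants agree.

\subsection{Proof of Proposition \ref{prop:strict}}

Generators of level at most $1$ are shorter than $2$. A polygon of area less than $2$ misses the outer region, so it is one of the bounded regions with $n\le2$. Omitting the superscript $0$, the nonzero differentials at level $0$ for $K_1$ are
\begin{align*}
\partial\bar a_5&=1+a_4a_1, & \partial\bar a_1&=a_5a_4, & \partial\bar a_4&=a_1a_5,\\
\partial\bar a_7&=1+a_6a_2, & \partial\bar a_2&=a_7a_6, & \partial\bar a_6&=a_2a_7.
\end{align*}
Those for $K_2$ are obtained by exchanging the indices $1$ and $4$.

The degrees of the corners of a region without the base point add up to $2\mu n-2$. This gives $|a_1|=|a_4|=0$, and it shows that all other degrees agree for the two knots. The region $a_3$ then gives the same $|t|$. Hence the exchange of indices is an isomorphism of the graded low-energy algebras.

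At level $1$, both knots have
\[
\partial\bar a_3^1=a_1a_2+(\text{internal words}),
\]
and every internal word contains an odd letter. In an even representation for $K_1$, therefore, $a_1a_2=0$ and $a_4a_1=a_6a_2=-1$. Then $a_2=-a_4a_1a_2=0$, and so $1=0$. Thus $K_1$ has no even representation.

For $K_2$, take a nonzero abelian group $V\cong V\oplus V$, with inclusions $\iota_1,\iota_2$ and projections $p_1,p_2$. Map to $\mathrm{End}(V)$ by
\[
a_1\mapsto p_1,\quad a_4\mapsto-\iota_1,\quad a_2\mapsto\iota_2,\quad a_6\mapsto-p_2,\quad t\mapsto1,
\]
and send all other letters to $0$. This kills $1+a_1a_4$, $1+a_6a_2$, and $a_1a_2$. Every other word in a differential in $\A_1$ contains an odd letter, a letter of level $1$, or one of $a_3,a_5,a_7$. So $K_2$ has an even representation, and Theorem \ref{thm:invariance} completes the proof. \qed

\section{Proof that $\A$ is a DGA}\label{sec:d2}

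On words in the series $\by$ and $\bt_*^{\pm1}$, write $\partial=\dfe+\dfi$, where $\dfe\by=P_y$ and $\dfe\bt_*=0$. Fix a crossing $x=(p,q)$ and abbreviate $\sigma(x)$ to $\sigma$. Let $S_p$ be the sum of the words of the polygons rooted at a point where the boundary passes straight through $p$, and define $S_q$ likewise.

For the word $w$ of a rooted polygon, define $\Ins w$ as a sum over the places, other than the root, where the boundary passes straight through a double point. At each such place, insert the change of $D$ in the direction of travel, with the Leibniz sign of the preceding letters.

\subsection{Gluing and Cutting}

\begin{lem}\label{lem:cut}
$\dfe W(z)=\Ins W(z)$ and $\dfe P_x=\Ins P_x-S_p\bx+\bx S_q$.
\end{lem}

\begin{proof}
A term on the left is a \textbf{broken polygon}. It consists of a rooted polygon $u_1$, a corner of $u_1$ other than the root with some label $y$, and a polygon $u_2$ rooted at a corner labeled $\bar y$. The two corners cover adjacent quadrants. Glue $u_1$ to $u_2$ along a short piece of their common half-edge. The result is a disk with a slit, whose boundary turns back at the tip of the slit.

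Let $a_0$ be the direction in which the boundary leaves the root, and let $a_1$ be the direction in which it enters the tip. The term equals
\begin{equation}\label{eq:slit}
(-1)^{a_0+a_1}\,(\text{word of the slit disk}).
\end{equation}
Areas and cone point weights clearly combine correctly. For the sign, suppose that the corner of $u_1$ has directions $(a,b)$. Its sign and the Leibniz sign contribute the exponent $ab+a_0+a$. The root of $u_2$ either has directions $(b,a+1)$, with $a_1=a$, or has directions $(b+1,a)$, with $a_1=b+1$. It contributes $ab$ or $(a+1)(b+1)$, respectively. In both cases the total is $a_0+a_1$.

Now close the slit. Starting from the tip, identify the two boundary arcs that issue from it, and stop as soon as either one reaches a corner. A corner exists, because the direction changes at the tip and must change an even number of times. The arcs cannot reach the same corner simultaneously, because the boundary does not turn back there. So the result is again a disk. The expression \eqref{eq:slit} does not change in the process, as the base point letters on the two arcs cancel.

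If the root is not a corner, it may lie on one of the identified arcs. Moving it to the facing point of the other arc gives another broken polygon, with the same word and the opposite $a_0$. Such terms cancel in pairs.

In all other cases the result is a disk with a special boundary point, together with an interior half-edge at that point along which the slit lay. There are two possibilities.
\begin{enumerate}
\item[(A)] Only one arc reached a corner. The disk has an obtuse corner, covering three quadrants.
\item[(B)] Both arcs reached corners. The boundary passes straight through a double point.
\end{enumerate}

Conversely, start from such a disk and half-edge. Cut along the preimage of $\Gamma$, going straight at each double point, until the cut first meets the boundary or itself. This must happen, since the preimage of $\Gamma$ is a finite graph. It cannot happen at an ordinary corner, where no interior edge ends. A return to the obtuse corner counts as meeting the boundary, which is straight there once the cut has begun. The cut leaves two polygons forming a broken polygon, and the two procedures are inverse to each other.

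In case (A), let the obtuse corner have directions $(a,b)$. It has two interior half-edges, and the two cuts leave corners with the same label. One has directions $(a+1,b)$ and $a_1=a$. The other has directions $(a,b+1)$ and $a_1=b+1$. The exponents contributed by $a_1$ and the corner are
\[
a+(a+1)b\qquad\text{and}\qquad b+1+a(b+1),
\]
which differ by $1$. If this corner is the root, then $a_0$ and the root sign add $a+b+1$ to both. So the terms of type (A) cancel in pairs.

In case (B), let the boundary pass with direction $a$ through the first point of a crossing $y$. The cut creates a corner $y$ with directions $(a,a_1)$, followed by a corner $\bar y$ with directions $(a_1+1,a)$. With these corner signs, \eqref{eq:slit} has exponent $a_0+a_1+a$, and $(-1)^{a_1+a}=\sigma(y)$. There are three cases.
\begin{itemize}
\item If neither corner is the root, the term inserts $(-1)^{a_0+a}\cdot(-1)^a\sigma(y)\,\by\bar\by$. By \eqref{eq:jump}, this is a term of $\Ins$.
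\item If the second corner is the root, then $a_0=a$ and the root sign adds $a_1+1$. The total sign is $-1$. For $P_x$ this means $y=x$, and these terms give $-S_p\bx$.
\item If the first corner is the root, then $a_0=a_1$ and the root sign adds $a$. The total sign is $+1$. For $P_x$ this means $y=\bar x$, and these terms give $\bx S_q$.\qedhere
\end{itemize}
\end{proof}

\subsection{Local Identities}

Suppose that the boundary of a polygon passes from $z$ to $z'$ through one corner or one base point, recording the letter $\by$. Then
\begin{equation}\label{eq:letter}
\dfi\by=-D(z)\by+\sigma(\by)\,\by D(z').
\end{equation}
For $\bt_*$ this is the definition, and the case of $\bt_*^{-1}$ follows from the Leibniz rule. For a corner it is the definition in one quadrant. By \eqref{eq:jump}, passing to the opposite quadrant changes the right side by $-\sigma\bx\bxb\bx+\sigma\bx\bxb\bx=0$.

Summing \eqref{eq:letter} along a word $w$ that runs from $z$ to $z'$ gives
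\[
\dfi w+\Ins w=-D(z)w+\sigma(w)\,wD(z').
\]
Write $P_x=P^++P^-$, according to whether the boundary leaves the root along $p^+$ or $p^-$. Lemma \ref{lem:cut} now yields
\begin{align}
\partial W(z)&=-D(z)W(z)+W(z)D(z),\label{eq:dW}\\
\partial P_x&=-D(p^+)P^+-\sigma P^+D(q')-D(p^-)P^--\sigma P^-D(q'')-S_p\bx+\bx S_q.\label{eq:dP}
\end{align}

Similarly, write $P_{\bar x}=Q^++Q^-$, according to whether the boundary arrives at the root along $p^+$ or $p^-$. A polygon rooted next to the double point either passes straight through it or has a corner there. The sign of a corner with directions $(a,b)$ differs from its sign as a root by $(-1)^a$. Hence
\begin{equation}\label{eq:W}
\begin{aligned}
W(p^-)&=S_p+\bx Q^-+\sigma P^-\bxb,\\
W(p^+)&=S_p-\bx Q^+-\sigma P^+\bxb,\\
W(q')&=S_q+Q^-\bx-\sigma\bxb P^+.
\end{aligned}
\end{equation}

\subsection{Completion of the Proof}

First, for every $z$,
\begin{equation}\label{eq:D}
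\partial D(z)=-D(z)^2-W(z).
\end{equation}
This holds by definition just after a base point, so it suffices to carry it from $p^-$ to $p^+$. Let $J=\sigma\bx\bxb=D(p^+)-D(p^-)$. Apply \eqref{eq:letter} in the quadrants $(p^-,q')$ and $(q',p^+)$ to get
\[
\partial J=-D(p^-)J-JD(p^+)+\sigma P_x\bxb+\bx P_{\bar x}.
\]
The first two terms equal $D(p^-)^2-D(p^+)^2$. By \eqref{eq:W}, the last two equal $W(p^-)-W(p^+)$. This proves \eqref{eq:D}.

Next, expand $\partial^2$ using \eqref{eq:d} and \eqref{eq:D}:
\begin{align*}
\partial^2\bd_*&=W(*^+)\bd_*-\bd_*W(*^+)-\partial W(*^+),\\
\partial^2\bt_*&=W(*^-)\bt_*-\bt_*W(*^+),\\
\partial^2\bx&=\bigl(\partial P_x+D(p^-)P_x+\sigma P_xD(q')\bigr)+\bigl(W(p^-)\bx-\bx W(q')\bigr).
\end{align*}
The first line vanishes by \eqref{eq:dW}. The second vanishes because moving a root past $*$ conjugates the word by $\bt_*$. In the third, \eqref{eq:dP} and \eqref{eq:jump} show that the first bracket is
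\[
-\sigma\bx\bxb P^+-\sigma P^-\bxb\bx-S_p\bx+\bx S_q,
\]
and \eqref{eq:W} shows that the second bracket is its negative. This completes the proof of Theorem \ref{thm:dga}. \qed

\section{Proof of Invariance}\label{sec:inv}

\subsection{Base Points}

\begin{lem}\label{lem:base}
The stable tame isomorphism types of $\A$ and $\A^{<\lambda}$ do not depend on the base points.
\end{lem}

\begin{proof}
Move $*$ forward past the point $p$ of a crossing $x=(p,q)$. Identify the series $\bx$, $\bxb$, and $\bd_*$ of the new algebra with
\[
\bt_*\bx,\qquad\bxb\bt_*^{-1},\qquad\bd_*+\sigma(x)\bx\bxb
\]
in the old one. This substitution is triangular and preserves lengths, so it is tame. It preserves $D$ away from the move, and it preserves the word of every polygon rooted elsewhere. The new $P_x$ and $P_{\bar x}$ become $\bt_*P_x$ and $P_{\bar x}\bt_*^{-1}$. By \eqref{eq:letter} and \eqref{eq:D}, the substitution is a chain map.

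It remains to merge two consecutive base points $*_1,*_2$ on one edge. Use the coefficients of $\bt=\bt_1\bt_2$ as generators in place of the $c_1^k$. Use $\partial c_2^k=-d_1^kt_{*_2}+\cdots$ in place of $d_1^k$. Both substitutions are triangular. The generators other than $c_2^k$ and $\partial c_2^k$ then generate the DGA with one merged base point, whose series are $\bt$ and $\bd_2$. So the original DGA is a stabilization of this one.
\end{proof}

From now on each component has a single base point.

\subsection{Reduction to Nearby Links}

Call a point of a Legendrian link \textbf{simple} if it lies on a regular fiber that meets the link nowhere else. Call the link \textbf{reduced} if its simple points are dense. A reduced link need not be generic.

\begin{prop}\label{prop:nearby}
Every reduced link $L^*$ has a neighborhood in which all generic links have stable tame isomorphic DGAs. If $L^*$ has no chord of length $\lambda$, the neighborhood can be chosen so that the same holds for $\A^{<\lambda}$.
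\end{prop}

This implies Theorem \ref{thm:invariance}, as follows. For two branches of the projection to share a regular point of $F$, a tangent line, and a curvature imposes four conditions on three parameters, namely two points of the link and the time. By multijet transversality, a small perturbation of the isotopy, fixing its ends, avoids this.

At every time, the pairs of distinct points on a common regular fiber then form a discrete set. Only finitely many points lie on exceptional fibers. So every link in the isotopy is reduced. Cover the isotopy by finitely many of the neighborhoods in Proposition \ref{prop:nearby}, and choose generic links in their overlaps.

The rest of this section proves the proposition.

\subsection{The Two-Copy}\label{sec:two}

A neighborhood of $L^*$ is strictly contactomorphic to a neighborhood of the zero section in $J^1L^*$ \cite[Theorem 6.2.2]{Gei}. Nearby links are the $1$-jets of functions on $L^*$, and the Reeb flow adds constants to these functions. The projection $\pi$ factors through an orbifold immersion of a neighborhood of the zero section in $T^*L^*$. Make the following choices, in order.

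\begin{enumerate}
\item Choose a positive Morse function $f$ on $L^*$ whose critical points are simple. Space them so closely that the projection of each arc between consecutive critical points lifts to an embedded arc in a uniformizing disk. On each component, let one such arc consist entirely of simple points; call it the \textbf{special arc}. Around the projection of each critical point and each special arc, choose a disk that $\pi(L^*)$ crosses just once, cutting it into two pieces.

\item Choose $\rho>0$ so that all of these pieces have area greater than $2\rho$. Require also that all closed Reeb orbits be longer than $3\rho$, and that Reeb trajectories of length $3\rho$ starting near $L^*$ stay in the jet neighborhood.

\item Let $\Sigma=\{s\in\R:\varphi^s(L^*)\cap L^*\neq\emptyset\}$. This set is closed and $\Z$-periodic. It has measure zero by Sard's theorem: in the jet neighborhood, the nearby elements of $\Sigma$ are, up to sign and translation, critical values of the height function on $\varphi^s(L^*)$. Choose a discrete $\Z$-periodic set of \textbf{cut points} in $\R\setminus\Sigma$ with gaps smaller than $\rho/2$, including $\lambda$ if it is given. The intervals between cut points are \textbf{windows}, and $I_k$ denotes the window containing $k\in\Z$. Choose $\eta<\rho/10$ so that the cut points are at distance more than $4\eta$ from $\Sigma$.

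\item Take $\epsilon>0$ small. Let $L^0$ and $L^1$ be the $1$-jets of functions $f^0$ and $f^1$ such that $f^0$ and $f^1+\epsilon f$ are $C^2$-small compared with $\epsilon$. Suppose that $K=L^0\cup L^1$ is generic. Using Lemma \ref{lem:base}, put the base points over the midpoints of the special arcs.
\end{enumerate}

It suffices to compare $\A^0=\A(L^0)$ with $\A^1=\A(L^1)$, because one $L^1$ can be made to serve for any two generic choices of $L^0$.

For small $\epsilon$, every generator of $\A(K)$ has length within $\eta$ of $\Sigma$. The crossings of length less than $2\rho$ lie at the critical points of $f^0-f^1$, and they have length less than $\eta$. Call these crossings and their opposites \textbf{short}, and all others \textbf{long}.

On each component, name the crossings at the minima and maxima $x_1,y_1,\dots,x_n,y_n$ in cyclic order, with the special arc between $y_n$ and $x_1$. Between consecutive ones, the two copies bound a thin unbranched bigon, called a \textbf{lune}. By Lemma \ref{lem:area}, the corners of a lune are labeled $x_j$ and $\bar y_{j'}$. Its two sides have opposite directions, so both corners are odd and have sign $+1$. The two lunes at a short double point cover opposite quadrants, so they have opposite signs when rooted there.

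The other two quadrants at a short double point lie in regions of area greater than $\rho$. So do the outer sides of the lune over a special arc. Call these regions \textbf{wide}, and call a polygon \textbf{small} if its area is less than $\rho$.

\begin{lem}\label{lem:lune}
A small unbranched polygon with no long corner is a lune. A small polygon with a long corner passes through no base point.
\end{lem}

\begin{proof}
A small polygon $u$ covers no wide region. Its boundary therefore cannot pass straight through a short double point, and its corners there are corners of lunes. If $u$ passes through a base point, it must run around the lune over the special arc, and so it has no long corner. This proves the second claim.

If $u$ has no long corner, its boundary runs some number $k\ge1$ of times around a lune $B$. The $2$-chains $u$ and $kB$ have the same boundary, and both vanish on a wide region, so they are equal. Thus $u$ has the same image as $B$. Being unbranched, $u$ lifts to a uniformizing disk in which $B$ is embedded, and its boundary lifts to $\partial B$. The lift is then a $k$-fold covering of the disk $B$. Hence $k=1$ and $u=B$.
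\end{proof}

Write $t$ for the base point variables of both copies. The lemma gives
\begin{equation}\label{eq:short}
\begin{gathered}
\partial x_j^0=0,\qquad \partial y_j^0=\pm(x_j^0-x_{j+1}^0)\quad(j<n),\\
\partial y_n^0=\pm(x_n^0-t^{\varepsilon}x_1^0t^{-\varepsilon}),
\end{gathered}
\end{equation}
where $\varepsilon=\pm1$. In particular, the $x_j^0$ on one component all have the same degree, and the two base point variables have the same degree. Choose $\theta$ on $L^1$ so that $|x_j^0|=-1$.

\subsection{The Cylinder}

Say that a crossing $(p,q)$ and its generators have \textbf{type} $ij$ if $p\in L^i$ and $q\in L^j$. The base point generators have types $00$ and $11$. The generators of type $10$ generate a differential ideal of $\A(K)$. The quotient is $\A^0\oplus\Mix\oplus\A^1$, where $\Mix$ is the differential $(\A^0,\A^1)$-bimodule freely generated by the letters of type $01$.

Identify the rings $R$ of the two copies. Let $\Cyl$ be freely generated over $R$ by the generators of $\A^0$, the generators of $\A^1$, and a letter $\hat g$ for each generator $g$ of type $01$ other than the $x_j^0$ and $y_j^0$. Give $\hat g$ the length, level, and type of $g$, the opposite parity, and the degree $|g|+1$.

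Let $\hat x_j^0$ be the idempotent of its component, and let $\hat y_j^0=0$. Define $\psi:\Mix\to\Cyl$ and the differential on the new letters by
\[
\psi(v\,g\,w)=\sigma(v)\,v\,\hat g\,w,\qquad\partial\hat g=-\psi(\partial g).
\]
By \eqref{eq:short}, the second formula also holds for $g=x_j^0$ and $g=y_j^0$. Hence $\partial\psi=-\psi\partial$, and $\Cyl$ is a filtered DGA containing $\A^0$ and $\A^1$.

\begin{prop}\label{prop:cyl}
For $i=0$ and $i=1$, the DGA $\Cyl$ is tame isomorphic to a stabilization of $\A^i$. The same holds for the subalgebras generated below any positive cut point.
\end{prop}

This proves Proposition \ref{prop:nearby}. Its proof treats $i=0$ first. Call the generators of $\Cyl$ of types $01$ and $11$ \textbf{extra}. All extra generators in one window have the same level.

For an extra generator $g$ in a window $I$, let $\partial_Ig$ be the sum of the words of $\partial g$ that contain an extra generator from $I$. The remaining words involve only $\A^0$ and generators from earlier windows. Before $\psi$ is applied, the other letters in a word of $\partial_Ig$ have total length less than $\rho/2$. They are therefore among $x_j^0$, $y_j^0$, and $t^{\pm1}$. In particular, $\partial_I$ is linear in the extra generators.

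\begin{lem}\label{lem:window}
In each window $I$, finitely many elementary linear changes turn the extra generators into a list $g_1,\partial_Ig_1,\dots,g_s,\partial_Ig_s$.
\end{lem}

\begin{proof}
\emph{Step 1: the windows $I_k$.} There are no extra generators in $I_0$. For $k\ge1$, those on one component are the $\hat x_j^k$, the $\hat y_j^k$, and the letters $c^k,d^k$ of $L^1$. By \eqref{eq:d} and Lemma \ref{lem:lune},
\begin{align*}
\partial_I\hat x_1^k&=\pm d^k,\\
\partial_I\hat y_j^k&=\pm(\hat x_j^k-\hat x_{j+1}^k)\qquad(j<n),\\
\partial_I\hat y_n^k&=\pm(\hat x_n^k-t^\varepsilon\hat x_1^kt^{-\varepsilon})\pm t^ac^kt^b
\end{align*}
for some integers $a$ and $b$. The last term comes from expanding $\bt^{\pm1}$ in the word of the lune over the special arc. These elements can replace $d^k,\hat x_2^k,\dots,\hat x_n^k,c^k$, as required.

\emph{Step 2: the other windows as mapping cones.} Let $I\subset\R_{>0}$ be a window that contains no integer. Its generators belong to long crossings. Let $V_{01}^I$ and $V_{11}^I$ be the free abelian groups on its generators of types $01$ and $11$.

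Work in $\A(K)$. Write $x$ for any of the letters $x_j^0$, write $x'$ for any of the letters $\bar y_j^0$, and add up coefficients over the index $j$. For $g$ in $I$, define $\delta g$ and $\Phi g$ by
\[
\partial g=\delta g+x\,\Phi g+\cdots,
\]
where the displayed terms collect the words $v$ and $xv$ with $v$ a generator in $I$.

An internal word of $\partial g$ has two letters of length at least $2\rho$, so it contains no generator from $I$. The words of $\partial g$ that do contain one thus come from small polygons with a long corner. By Lemma \ref{lem:lune}, they contain no $t$. Consequently $\partial_I$ is defined over $\Z$, and up to signs it is the differential of the mapping cone of
\[
\Phi:(V^I_{01},\delta)\longrightarrow(V^I_{11},\delta).
\]

\emph{Step 3: $\Phi$ is a quasi-isomorphism.} Let $\tau:V^{I+1}\to V^I$ lower superscripts by one. It is a bijection, and it commutes with $\delta$ and $\Phi$ because \eqref{eq:d} is an identity of series. Set $t=1$. For $g$ in $I+1$, collect further words of $\partial g$ that end in a generator from $I$:
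\begin{align*}
\partial g&=x'\,\Psi g+x'x\,Hg-d^1\tau g+\cdots&&\text{for $g$ of type }11,\\
\partial g&=xx'\,Hg-d^1\tau g+\cdots&&\text{for $g$ of type }01.
\end{align*}
This defines maps $\Psi$ and $H$. The term $-d^1\tau g$ is read off from \eqref{eq:d}, and it is the only word of $\partial g$ that contains $d^1$ and ends in a generator from $I$.

Consider the coefficient of $wv$ in $\partial^2g=0$, where $v$ is a generator in $I$. Here either $g$ lies in $I$ and $w\in\{1,x\}$, or $g$ lies in $I+1$ and $w\in\{x',xx',x'x\}$. In every case $\ell(g)-\ell(wv)<\rho$.

Each occurrence of $wv$ arises by differentiating one letter $g'$ in a word of $\partial g$ into a subword $w'$ of $wv$. Total length never increases under $\partial$, so
\[
\ell(w')\le\ell(g')\le\ell(w')+\ell(g)-\ell(wv).
\]
Suppose that $w'$ contains $v$. Since the lengths of $g$ and $v$ are more than $3\eta$ from the cut points, $g'$ lies in $I+1$ if $w'$ contains $x'$, and in $I$ otherwise. These terms give compositions of $\delta$, $\Phi$, $\Psi$, and $H$.

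Suppose that $w'$ does not contain $v$. Then $\ell(g')$ is within $2\rho$ of $0$ or $1$, so $g'$ belongs to a short crossing or a base point. The word $w'$ is not internal, since an internal word contains a letter $d^k$ or two letters from opposite crossings. By Lemma \ref{lem:lune}, $w'$ comes from a lune. There are two cases.
\begin{itemize}
\item If $g'$ is $y_j^0$ or $\bar x_j^0$, the two lunes at that double point contribute with opposite signs and cancel.
\item If $g'=d^1$, the lune over the special arc contributes $-xx'$ on $L^0$ and $-x'x$ on $L^1$.
\end{itemize}

As $x$ and $x'$ are odd, the resulting identities are
\begin{gather*}
\delta^2=0,\qquad\Phi\delta=\delta\Phi,\qquad\Psi\delta=\delta\Psi,\\
\Psi\Phi=\tau+H\delta+\delta H\ \text{ on }V_{01}^{I+1},\qquad
\Phi\Psi=\tau+H\delta+\delta H\ \text{ on }V_{11}^{I+1}.
\end{gather*}
Thus $\Phi$ is injective on homology in the window $I+1$ and surjective on homology in the window $I$. Since $\tau$ identifies the two windows, $\Phi$ is a quasi-isomorphism.

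\emph{Step 4.} The mapping cone is now an acyclic complex of finitely generated free abelian groups. It is graded by degree, parity, and the components at the two ends of a generator. In each homogeneous piece the cycles form a direct summand, so there is a homogeneous basis of the form $g_1,\partial_Ig_1,\dots,g_s,\partial_Ig_s$. The group $GL_j(\Z)$ is generated by elementary matrices and sign changes, so this basis is reached by elementary changes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
Go through the windows in increasing order. In each one, apply Lemma \ref{lem:window}, and then replace each generator $\partial_Ig_j$ by $\partial g_j$. The difference involves only earlier windows and generators of $\A^0$ from windows up to $I$. It lies in the right level of the filtration, so the replacement is elementary.

Each level contains finitely many windows, so these changes define a tame isomorphism. By periodicity, the number of pairs per level is bounded. The final generators are those of $\A^0$ together with the pairs $g_j,\partial g_j$. Every change respects the subalgebras below the cut points. This proves the case $i=0$.

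For $i=1$, the extra generators are those of types $01$ and $00$. Step 1 uses the letters $c^k,d^k$ of $L^0$. Steps 2 and 3 use the words $vw$ in place of $wv$, and the term $\sigma(g)\,\tau g\,d^1$ of \eqref{eq:d} in place of $-d^1\tau g$. The same enumeration shows that $\Phi$ and $\Psi$ now anticommute with $\delta$ and that both composites are homotopic to $\tau$. The rest of the argument is unchanged.
\end{proof}

\section{Comparison with Chekanov's DGA}\label{sec:local}

This section proves Theorem \ref{thm:local}. Choose a disk $U\subset F$ without cone points over which
\[
\pi^{-1}(U)=U\times\R/\Z,\qquad\alpha=dz-y\,dx.
\]
Fix $h>0$ such that $10h$ is less than $\area(U)$ and less than the length of every closed Reeb orbit. Scale a generic $\Lambda$ so that its copy $L$ projects into a tiny disk at the center of $U$ and has height less than $h/10$.

Every generator then has length within $h/10$ of an integer. The generators shorter than $h$ are the chords of $\Lambda$. Their differentials have no internal terms, and they count polygons too small to cover the outer region. Hence
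\[
\A_\circ:=\A^{<h}(L)=\kk\otimes\A_{CE}(\Lambda).
\]

All bimodules below are free on finitely many generators, and their differentials are triangular when the generators are ordered by length, with $d^k$ before $c^k$. Such a bimodule is contractible as soon as it is acyclic, and it stays contractible under extension of scalars.

\emph{Step 1: reduction to a bimodule.} Fix $k\ge1$ and let $J=(k-h,k+h)$. Let $\mathcal V$ be the free $\A_\circ$-bimodule on the generators with length in $J$. Its differential consists of the words of $\partial$ that contain such a generator; the other letters of these words lie in $\A_\circ$.

Filter $\A^{<k+h}$ by the number of letters with length in $J$. The bottom piece is $\A^{<k-h}$. Every other graded piece is a tensor product over $\A_\circ$ of copies of $\A^{<k-h}$ and at least one copy of $\mathcal V$. If $\mathcal V$ is contractible, then $\A^{<k-h}\subset\A^{<k+h}$ is a quasi-isomorphism, and the theorem follows by taking the union over $k$. So it suffices to prove that $\mathcal V$ is contractible.

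\emph{Step 2: the mixed chords.} Apply Section \ref{sec:two} with $L^*=L^0=L$. Choose the special arcs around the base points, and include $\pm h$ among the cut points. Write $\A^i_\circ$ and $\Cyl_\circ$ for the subalgebras below $h$.

Let $\Mix_J$ be the free $(\A^0_\circ,\A^1_\circ)$-bimodule on the generators of type $01$ with length in $J$. Its differential consists of the words whose letter of type $01$ has length in $J$. It has one generator for each crossing of type $01$, and its differential has only external terms.

The link $K'=\varphi^{2h}(L^0)\cup L^1$ has the same projection as $K$. Its crossings of type $01$ have lengths near $2h$, and the differences between these lengths are the same as for the generators of $\Mix_J$. The two differentials therefore count the same polygons, and, ignoring degrees,
\[
\A^{<3h}(K')=\A^0_\circ\oplus\Mix_J\oplus\A^1_\circ.
\]
Translate $\varphi^{2h}(L^0)$ in the $x$ direction until the projections of the two copies are disjoint. No chord has length $3h$ during this isotopy, and at its end there are no chords between the copies. The isomorphisms of Theorem \ref{thm:invariance} preserve the idempotents, so $\Mix_J$ is acyclic.

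\emph{Step 3: the cylinder.} Let $\mathcal Q$ be the free $\Cyl_\circ$-bimodule on the generators of $\Cyl$ of types $00$ and $01$ with length in $J$. Its differential consists of the words of $\partial$ that contain one of these generators.

Filter $\mathcal Q$ by the windows $I\subset J$. On the generators of a graded piece, the differential is the map $\partial_I$ from the case $i=1$ of Proposition \ref{prop:cyl}. By Lemma \ref{lem:window}, each graded piece is contractible, so $\mathcal Q$ is acyclic.

The generators of type $00$ span a sub-bimodule, which gives an exact sequence
\[
0\to\Cyl_\circ\otimes_{\A^0_\circ}\mathcal V\otimes_{\A^0_\circ}\Cyl_\circ\to\mathcal Q\to\Cyl_\circ\otimes_{\A^0_\circ}\Mix_J[1]\otimes_{\A^1_\circ}\Cyl_\circ\to0.
\]
The right term is contractible by Step 2. So the left term is acyclic, and hence contractible.

By the case $i=0$ of Proposition \ref{prop:cyl}, whose changes of generators fix $\A^0$, there is a DGA retraction $\Cyl_\circ\to\A^0_\circ$. Extending scalars along it shows that $\mathcal V$ is contractible. This completes the proof of Theorem \ref{thm:local}. \qed

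\end{document}
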